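# One-Counter Games with Mean-Payoff Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a mean-payoff game, two players move a token through a weighted graph, and one of them tries to maximize the long-run average weight. Such games are decidable on finite graphs and undecidable on pushdown graphs. We settle the intermediate case of graphs generated by one-counter automata with zero tests. We show that the threshold problem is decidable, for strict and non-strict thresholds and for both the lower and the upper limit of the averages. Moreover, both players have optimal strategies, all values are rational, and the value function is ultimately periodic in the counter and can be computed.

## 1 Introduction

Mean-payoff games are a standard model for optimizing the long-run behavior of a system against an adversary. On finite graphs, their values are rational and computable, and positional strategies are optimal [9]. On pushdown graphs, Chatterjee and Velner solved the one-player case and proved the two-player case undecidable [8]. One-counter graphs lie in between. They model, for instance, a queue or a stock whose controller notices when it runs empty. To our knowledge, the decidability of two-player mean-payoff games on these graphs has remained open.

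In this paper, we show that these games are decidable. More precisely, for integer weights, the value of every configuration is a rational number that can be computed, and both players can achieve it exactly. This holds whether the payoff is the lower or the upper limit of the average weight.

Our starting point is an idea that Bollig used to determinize one-counter automata with observable counter values [2]. He cuts a run into a staircase of counter steps, separated by oscillations. What an oscillation can achieve is an ultimately periodic property of the counter, so it can be moved into the finite control. We apply this decomposition to plays. It leaves finitely many candidates for a winning region, and it turns each candidate into a one-counter game of its own. Inside a candidate, we again discard the oscillations and replace the credit that a player needs by a linear function of the counter.

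The usual route to mean-payoff games goes through *energy games*, in which an initial credit must never be exhausted. On finite graphs, the value is nonnegative exactly if some credit suffices [3, 6]. On one-counter graphs, this equivalence fails, and the two versions of the payoff can have different values (Example 2). Three difficulties arise. The credit is unknown, the margin by which a player wins is unknown, and a player may need ever longer excursions in order to win.

**Related Work.** The closest result is due to Abdulla, Atig, Hofman, Mayr, Narayan Kumar, and Totzke [1]. They decide one-counter energy games for a *given* initial credit, and we use their theorem as a subroutine. Mean-payoff objectives have been combined with a counter in special cases: when the weight of a configuration is the counter value itself [4], and when the counter is an energy level that one player must keep nonnegative [7]. Parity games on one-counter graphs were solved in [18], and stochastic termination games were studied in [5].

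Several ingredients have antecedents. The periodicity used in [2] comes from [10]. Our Lemma 7 is a one-counter form of the argument for regularity of winning regions in pushdown games [17]. Lemma 11 is a variant of the belt theorem for one-counter nets [11, 12], for which we give a short proof that allows real weights. The induction in Lemma 16 is in the style of Rackoff [16]. The link between strict mean-payoff objectives and energy objectives on infinite graphs also appears in [15].

**Outline.** Section 2 defines the games and recalls known results. Section 3 solves the threshold problem. Section 4 shows that values are rational, and Section 5 concludes. Two routine constructions are given in the appendix.

## 2 One-Counter Games

### 2.1 One-Counter Games and Their Values

**Definition 1 (one-counter game).** A *one-counter game* $\mathcal G$ has two disjoint finite sets $V_0$ and $Q$, each element of which is owned by Max or by Min. Its set of vertices is $V=V_0\uplus(Q\times\mathbb N)$, and $(q,k)$ has the same owner as $q$. The *level* of $(q,k)$ is $\mathrm{lv}(q,k)=k$, and vertices in $V_0$ have level $0$. The *base* $B$ is the finite set of vertices of level $0$. There are two kinds of weighted edges:

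- There is a finite set of *rules* $(q,d,w,q')\in Q\times\{-1,0,1\}\times\mathbb R\times Q$. A rule yields an edge of weight $w$ from $(q,k)$ to $(q',k+d)$ for every $k\ge1$.
- There are finitely many edges, with real weights, from $B$ to vertices of level at most $1$.

Every vertex must have an outgoing edge. The game is *integral* if all weights are integers.

For $V_0=\emptyset$, this is the configuration graph of a one-counter automaton with zero tests. Algorithms take integral games as input. For a path $\pi$, we write $|\pi|$ for its length, $w(\pi)$ for its total weight, and $d(\pi)$ for its total change of level.

In a *play*, the owner of the current vertex chooses an outgoing edge, and this is repeated forever. Strategies may use the whole history. We denote by $v_t$ the vertex reached after $t$ steps and by $W_t$ the total weight of these steps. The *mean payoff* of a play and the *value* of a vertex are
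$$\mathrm{MP}=\liminf_{t\to\infty}W_t/t,\qquad \mathrm{val}(v)=\sup\{\nu\mid\text{Max can enforce }\mathrm{MP}\ge\nu\text{ from }v\}.$$
A strategy of Max is *optimal* from $v$ if it enforces $\mathrm{MP}\ge\mathrm{val}(v)$. A strategy of Min is optimal if it enforces $\mathrm{MP}\le\mathrm{val}(v)$.

The *dual* game $\mathcal G^*$ is obtained by exchanging the owners and negating the weights. The payoff $\limsup_t W_t/t$ in $\mathcal G$ equals $-\mathrm{MP}$ in $\mathcal G^*$. It therefore suffices to study $\mathrm{MP}$.

**Example 2.** In a *round of type $(a,b)$*, one player increments the counter as often as they like, possibly forever, with weight $a$ per step. Afterwards, the counter is decremented to zero with weight $b$ per step.

Suppose that Max repeatedly plays rounds of type $(-1,1)$ and pays $1$ after each round. Then $W_t$ tends to $-\infty$ in every play, so no initial credit suffices. Nevertheless the value is $0$, since she can play rounds of heights $1,2,3,\dots$

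Now suppose that rounds of type $(-1,3)$, played by Max, alternate with rounds of type $(1,-3)$, played by Min. Either player can outweigh the entire past with a single round. The value is $-1$ for the lower limit and $1$ for the upper limit.

### 2.2 Standard Results

**Theorem 3 ([9]).** *In a mean-payoff game on a finite graph with real weights, both players have positional strategies that are optimal from all vertices.*

**Theorem 4 ([1]).** *Given an integral one-counter game, a vertex, and $e\in\mathbb N$, it is decidable whether Max can enforce $e+W_t\ge0$ for all $t$.*

Weights outside $\{-1,0,1\}$ make no difference in Theorem 4, as they can be split into unit steps.

We need energy games with two parameters, a *margin* $\gamma\in\mathbb R$ and a *floor* $\beta\in\mathbb R^Q$. Put $\hat\beta(q,k)=\beta(q)k$, and $\hat\beta=0$ on $V_0$. An edge from $v$ to $v'$ of weight $w$ is *good* for a function $f$ if
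$$f(v')\le f(v)+w-\gamma .$$
We say that $f$ is *sound* at a vertex of Max if some outgoing edge is good. It is sound at a vertex of Min if all outgoing edges are good. A *potential* is a function $f:V\to\mathbb R\cup\{\infty\}$ with $f\ge\hat\beta$ that is sound wherever it is finite. Max *follows* $f$ if she always chooses good edges. If $f(v_0)$ is finite, this guarantees
$$W_t\ge\gamma t+f(v_t)-f(v_0).\tag{1}$$

Define $u_0=\hat\beta$ and
$$u_{t+1}(v)=\max\bigl\{\hat\beta(v),\ \operatorname{opt}\,(u_t(v')-w+\gamma)\bigr\}.\tag{2}$$
Here, $\operatorname{opt}$ ranges over the edges leaving $v$. It is a minimum at vertices of Max and a maximum at vertices of Min.

As the graph is finitely branching, the $u_t$ increase to the least potential, which we call the *credit function* $\mathrm{cr}_{\gamma,\beta}$. It gives the least $e$ for which Max can enforce $e+W_t-\gamma t\ge\hat\beta(v_t)$ for all $t$. For any smaller $e$, Min can force a violation. The credit function is nondecreasing in $\gamma$, and changing $\hat\beta$ by a bounded amount does not affect where it is finite. We write $\mathrm{cr}_\gamma$ when $\beta=0$.

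**Lemma 5 (comparison).** *Let $f=\mathrm{cr}_{\gamma,\beta}$ and $k\ge0$. Let $f'\ge\hat\beta$ be a real function on $Q\times\{k,k+1,\dots\}$ that is sound at all levels above $k$. If $f\le f'$ on $Q\times\{k\}$, then $f\le f'$ wherever $f'$ is defined.*

*Proof.* Take $\min\{f,f'\}$ where $f'$ is defined, and $f$ elsewhere. At each vertex, this function agrees with $f$, or it agrees with $f'$ at a level above $k$. The corresponding good edges remain good, because the values at their targets can only have decreased. So the function is a potential, and $f$ is the least one. ∎

## 3 Solving One-Counter Mean-Payoff Games

By shifting and scaling the weights, we can assume that the threshold is $0$. We will reduce the threshold problem to the first two of the following properties. We call $\mathcal G$

- *positive over $\beta$* if $\mathrm{cr}_{\gamma,\beta}$ is finite at some vertex for some $\gamma>0$, and *positive* if this holds for $\beta=0$;
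- *nonnegative* if, for every $\gamma<0$, the function $\mathrm{cr}_\gamma$ is finite at some vertex;
- *everywhere nonnegative* if $V\neq\emptyset$ and, for every $\gamma<0$, the function $\mathrm{cr}_\gamma$ is finite at all vertices.

Let us first describe the argument informally. The staircase decomposition allows us to guess the set on which a credit function is finite, and to restrict the game to that set. The credit function then stays close to one of finitely many linear functions. Under a positive margin, a long excursion from the base yields a surplus over this linear function. Hence only a finite tree of plays from each base vertex needs exact bookkeeping. This bounds the unknown credits and decides positivity.

Nonnegativity cannot be treated in this way, because the credits may diverge as the margin tends to $0$. Instead, we test whether *Min* can win with a positive margin, over a floor that records what Max can achieve far from the base.

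Sections 3.1 and 3.2 provide the normal forms. Sections 3.3 and 3.4 decide the two properties, and Section 3.5 combines the results.

### 3.1 Staircases

For $U\subseteq V$, let $U_k=\{q\mid(q,k)\in U\}$.

**Definition 6 (stepwise set).** A set $U\subseteq V$ is *stepwise* if $U_k=U_l$ implies $U_{k+1}=U_{l+1}$, for all $k,l\in\mathbb N$.

A stepwise set is determined by $U\cap V_0$ and $U_0,\dots,U_m$, where $m=2^{|Q|}$. It satisfies $U_{k+m!}=U_k$ for all $k\ge m$. Hence there are finitely many stepwise sets, and we can list them. They are closed under complement.

**Lemma 7 (staircase lemma).** *The following sets are stepwise:*

1. *for every $\nu\in\mathbb R$, the set of vertices from which Max can enforce $\mathrm{MP}\ge\nu$;*
2. *for all $\gamma$ and $\beta$, the set of vertices at which $\mathrm{cr}_{\gamma,\beta}$ is finite.*

*Proof.* Let $U$ be the set in question. We cut a play from $(q,k+1)$ at its first visit to level $k$. Before that visit, it uses only rules.

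In the first case, $\mathrm{MP}$ does not depend on finite prefixes. So $(q,k+1)\in U$ if and only if Max can enforce the following: either the first visit to level $k$ is in $U_k\times\{k\}$, or there is no such visit and $\mathrm{MP}\ge\nu$. This condition depends only on $q$ and $U_k$.

In the second case, $(q,k+1)\in U$ if and only if, with some finite initial credit, Max can respect the floor up to the first visit to level $k$ (forever, if there is none) and ensure that this visit is in $U$. Indeed, $U_k$ is finite, so a fixed additional credit covers all continuations. Shifting from level $k$ to level $l$ changes the floor by a bounded amount. So this condition, too, depends only on $q$ and $U_k$. ∎

A set $U$ is *closed* for a player if every vertex of that player in $U$ has an edge into $U$, and all edges from the opponent's vertices in $U$ stay in $U$. For stepwise sets, this can be checked. The subgraph induced by $U$ is denoted by $\mathcal G[U]$. Moving the period into the finite control gives the following (see Appendix A).

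**Lemma 8.** *If $U$ is stepwise and closed for some player, then $\mathcal G[U]$ is, effectively, a one-counter game. A floor $\beta$ of $\mathcal G$ induces a floor of $\mathcal G[U]$ that agrees with it up to a bounded error. The entries of the new floor are positive integer multiples of entries of $\beta$.*

We will use two observations repeatedly. If $Z$ is closed for Max, then a finite credit in $\mathcal G[Z]$ is also a finite credit in $\mathcal G$. Conversely, the set $Z$ on which $\mathrm{cr}_{\gamma,\beta}$ is finite is stepwise and closed for Max, and the corresponding credit function of $\mathcal G[Z]$ is finite everywhere.

### 3.2 From Potentials to Linear Functions

Fix a floor $\beta$. A *selector* $\sigma$ chooses one rule for each state $q\in Q$ of Max. Let $H_\sigma$ be the finite graph on $Q$ that consists of the chosen rules and all rules of Min's states.

**Definition 9 (slope).** A vector $s\in\mathbb R^Q$ with $s\ge\beta$ is a *$(\sigma,\gamma)$-slope* if it does not increase along the edges of $H_\sigma$ and every simple cycle $C$ of $H_\sigma$ satisfies
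$$w(C)-\gamma|C|\ \ge\ s(q)\,d(C)\qquad\text{for the states $q$ on $C$.}\tag{3}$$
The selector $\sigma$ is *$\gamma$-admissible* if such a slope exists. It is *robust* if it is $\gamma$-admissible for some $\gamma>0$.

Note that a slope is constant on each cycle. Let $s_{\sigma,\gamma}(q)$ be the maximum of

- the numbers $\beta(q')$, for the states $q'$ reachable from $q$ in $H_\sigma$, and
- the numbers $(w(C)-\gamma|C|)/d(C)$, for the simple cycles $C$ reachable from $q$ with $d(C)<0$.

This is continuous and nondecreasing in $\gamma$.

**Lemma 10.** *If $\sigma$ is $\gamma$-admissible, then $s_{\sigma,\gamma}$ is the least $(\sigma,\gamma)$-slope. The set of such $\gamma$ is closed and downward closed. Moreover, there are vectors $h_{\sigma,\gamma}\ge0$, continuous in $\gamma$, with the following property. If $\sigma$ is $\gamma$-admissible, then all edges that arise from rules of $H_\sigma$ are good for*
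$$\psi_{\sigma,\gamma}(q,k)=s_{\sigma,\gamma}(q)\,k+h_{\sigma,\gamma}(q).$$
*For integral games and rational $\beta$, robustness and $0$-admissibility are decidable, and $\psi_{\sigma,0}$ has computable rational coefficients.*

*Proof.* Write $s=s_{\sigma,\gamma}$. By construction, $s$ is the least vector above $\beta$ that does not increase along edges and satisfies (3) for the cycles with $d(C)<0$. The remaining instances of (3) are preserved when a slope is lowered. This proves the first claim. Closedness follows from the continuity of $s_{\sigma,\gamma}$, and downward closure is immediate from (3).

Give a rule $(q,d,w,q')$ of $H_\sigma$ the cost $c=w-\gamma+s(q)-s(q')(1+d)$. By (3), every cycle has nonnegative cost. Let $h_{\sigma,\gamma}(q)$ be the negative of the least cost of a simple path from $q$, possibly the empty one. Then $h_{\sigma,\gamma}(q')\le h_{\sigma,\gamma}(q)+c$. This says that the edge is good at level $1$. As $s(q')\le s(q)$, it is good at all higher levels.

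Finally, the conditions in Definition 9 are linear in $(s,\gamma)$, so they can be decided by linear programming. ∎

The next lemma says that oscillations change the credit function only by a bounded amount.

**Lemma 11 (belts).** *If $f=\mathrm{cr}_{\gamma,\beta}$ is finite everywhere, then there is a $\gamma$-admissible selector $\sigma$ such that $f(q,k)=s_{\sigma,\gamma}(q)\,k+O(1)$ for all $q\in Q$.*

*Proof.* If $\sigma$ is $\gamma$-admissible, Lemma 5 applies at level $0$ to $\psi_{\sigma,\gamma}$ plus a large constant. Thus,
$$f(q,k)\le s'(q)\,k+O(1)\quad\text{for every selector $\sigma$ and every $(\sigma,\gamma)$-slope $s'$.}\tag{4}$$
Lemma 5 also applies at level $1$ to $f'(q,k)=f(q,k-1)+c$, for a large constant $c$. Hence $f$ grows at most linearly. So $s(q)=\liminf_k f(q,k)/k$ is finite, and $s\ge\beta$.

*Step 1: $s$ is a slope.* Consider the following finite mean-payoff game on $Q\cup\{\top,\bot\}$. A rule $(q,d,w,q')$ leads to $q'$ with weight $w-\gamma-s(q)d$ if $s(q')=s(q)$. It leads to $\top$ if $s(q')<s(q)$, and to $\bot$ if $s(q')>s(q)$. The vertices $\top$ and $\bot$ carry loops of weight $1$ and $-1$, respectively. If all states in $Q$ have nonnegative value, then an optimal positional strategy $\sigma$ of Max makes $s$ a $(\sigma,\gamma)$-slope.

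Suppose that some $q_0$ has negative value, and let $\tau$ be an optimal positional strategy of Min. Paths from $q_0$ consistent with $\tau$ avoid $\top$ and contain only negative cycles. So there are $c,\kappa>0$ such that every such path of length $t$ inside $Q$ has weight at most $c-\kappa t$.

Put $F(v)=f(v)-s(q_0)\,\mathrm{lv}(v)$, and fix a small $\eta>0$. Choose a large $k$ such that $F(q_0,k)\le\eta k$ and such that $f(q,l)\ge(s(q)-\eta)l$ for all $q$ and all $l\ge k/2$. From $(q_0,k)$, let Max follow $f$ and Min follow $\tau$. Stop after $\lfloor k/2\rfloor$ steps, or as soon as $s$ changes. The level stays between $k/2$ and $3k/2$. By (1), we have $F(v_t)\le\eta k-\kappa t+O(1)$ throughout.

If $s$ changes, then it increases by at least the smallest positive difference $\delta$ between two entries of $s$. This gives $F(v_t)\ge(\delta-\eta)k/2$. Otherwise, $F(v_t)\ge-3\eta k/2$ at $t=\lfloor k/2\rfloor$. Both are impossible for small $\eta$ and large $k$.

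So $s$ is a $(\sigma,\gamma)$-slope for some $\sigma$. By (4), $s=s_{\sigma,\gamma}$, and $g(q,k)=f(q,k)-s(q)k$ is bounded above and is $o(k)$.

*Step 2: $g$ is bounded below.* Let $A$ be the set of states $q$ for which $g(q,\cdot)$ is unbounded below. For $q\in A$, we have $s(q)>\beta(q)$. For $\eta>0$, let $h(q)=\min_k(g(q,k)+\eta k)$, and let $k_q$ attain the minimum. As $\eta\to0$, we have $h(q)\to-\infty$ and $k_q\to\infty$ for $q\in A$, whereas $h$ stays bounded below outside $A$.

Let $\eta$ be small and $q\in A$. Let $(q,d,w,q')$ be a rule whose edge from $(q,k_q)$ is good for $f$. As $k_q$ is large, $s(q')\le s(q)$. In the case of equality,
$$h(q')\le g(q',k_q+d)+\eta(k_q+d)\le h(q)+w-\gamma-(s(q)-\eta)d,\tag{5}$$
and this forces $q'\in A$.

Let $\sigma'$ choose such a rule on $A$ and agree with $\sigma$ elsewhere. Let $s'$ equal $s-\eta$ on $A$ and $s$ elsewhere. For small $\eta$, we have $s'\ge\beta$, and neither $s$ nor $s'$ increases along $H_{\sigma'}$. Hence every cycle of $H_{\sigma'}$ lies inside $A$ or avoids $A$. In the first case, (3) for $s'$ follows by summing (5). In the second case, it is inherited from $\sigma$. So $s'$ is a $(\sigma',\gamma)$-slope, and (4) implies $A=\emptyset$. ∎

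### 3.3 Deciding Positivity

Fix a floor $\beta$ and assume $V\ne\emptyset$. We summarize the plays between two visits to the base by a reachability game.

**Definition 12 (excursion game).** Let $\sigma$ be robust, $x:B\to[-\infty,0]$, $z\in B$, and $e\in\mathbb R$. The game $\mathcal E_\sigma(x,z,e)$ starts in $z$. It ends at the first time $t\ge1$ at which one of the following happens:

- We have $v_t\in B$. Then Max wins if $e+W_t\ge x(v_t)$, and Min wins otherwise.
- We have $v_t\notin B$ and $e+W_t\ge\psi_{\sigma,0}(v_t)$. Then Max wins.

Min wins all plays that never end. For $\rho>0$, a vector $x:B\to(-\infty,0]$ is *$(\sigma,\rho)$-stable* if Max wins $\mathcal E_\sigma(x,z,x(z)-\rho)$ for all $z\in B$.

By König's lemma, a winning strategy of Max wins within a bounded number of steps. The game can be encoded as an energy game in which Min guards the energy. Theorem 4 then gives the following (see Appendix B).

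**Lemma 13.** *For integral games and rational data, the winner of $\mathcal E_\sigma(x,z,e)$ is decidable. If it is Max, we can compute a number of steps within which she can win.*

The next two lemmas show that stable vectors characterize positive margins.

**Lemma 14.** *If there is a $(\sigma,\rho)$-stable vector, then $\mathrm{cr}_{\gamma,\beta}$ is finite everywhere for some $\gamma>0$.*

*Proof.* Let $x$ be stable, and let Max win the corresponding games within $\ell$ steps. Choose $\gamma>0$ so small that $\sigma$ is $\gamma$-admissible, $\gamma\ell\le\rho/2$, and $\psi_{\sigma,\gamma}\le\psi_{\sigma,0}+\rho/2$ on all levels up to $\ell$. We now subtract $\gamma$ from Max's credit in every step.

Suppose that she is at $z\in B$ with credit at least $x(z)$. She plays her strategy for $\mathcal E_\sigma(x,z,x(z)-\rho)$. When that game ends, her actual credit exceeds the amount $e+W_t$ of that game by at least $\rho/2$. So she is either at some $z'\in B$ with credit at least $x(z')$, or at some $v\notin B$ with credit at least $\psi_{\sigma,\gamma}(v)$.

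In the latter case, she plays $\sigma$. By Lemma 10, her credit stays above $\psi_{\sigma,\gamma}\ge\hat\beta$. If the play returns to the base, her credit there is nonnegative and hence at least $x$.

She can therefore repeat this procedure forever. The excursion games last at most $\ell$ steps, so her credit never falls below $\hat\beta$ minus a fixed constant. From a vertex $v\notin B$, she starts with credit $\psi_{\sigma,\gamma}(v)$ and plays $\sigma$ first. ∎

**Lemma 15.** *Let $\mathcal G$ be integral, $n=|B|$, and $\rho=1/n$. Suppose that $f=\mathrm{cr}_{\gamma,\beta}$ is finite everywhere for some $\gamma>0$. Then, for some robust $\sigma$, there is a $(\sigma,\rho)$-stable vector with entries in $\rho\mathbb Z$.*

*Proof.* Take $\sigma$ from Lemma 11. It is robust, and $f\ge\psi_{\sigma,0}-O(1)$ on $Q\times\mathbb N$, because $s_{\sigma,\gamma}\ge s_{\sigma,0}$.

For $z\in B$, let $i(z)<n$ be the number of base vertices at which the fractional part of $f$ is smaller than at $z$. Put $x(z)=\lfloor f(z)\rfloor+\rho\,i(z)-c$, where $c$ is an integer large enough to make $x\le0$. For every integer $a$,
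$$f(z')<f(z)+a\quad\text{implies}\quad x(z')\le x(z)-\rho+a.$$
Indeed, either $\lfloor f(z')\rfloor\le\lfloor f(z)\rfloor+a-1$, or $\lfloor f(z')\rfloor=\lfloor f(z)\rfloor+a$ and $i(z')<i(z)$.

Let Max follow $f$ in $\mathcal E_\sigma(x,z,x(z)-\rho)$. If the play returns to some $z'\in B$ at time $t$, then (1) gives $f(z')<f(z)+W_t$, so she wins. As long as it does not return, (1) gives $W_t-\psi_{\sigma,0}(v_t)\ge\gamma t-O(1)$. So she wins in that case as well. ∎

It remains to bound the entries of a stable vector.

**Lemma 16.** *Let $\mathcal G$ be integral, $\beta$ rational, $\sigma$ robust, $n=|B|$, and $\rho=1/n$. It is decidable whether there is a $(\sigma,\rho)$-stable vector with entries in $\rho\mathbb Z$.*

*Proof.* Let $w_{\max}$ bound the absolute values of the weights. For rational $D\ge0$, consider the games $\mathcal E_\sigma(y,z,y(z)-\rho)$ in which $y(z)$ is finite and all entries of $y$ lie in $(\rho\mathbb Z\cap[-D,0])\cup\{-\infty\}$. There are finitely many of them. By Lemma 13, we can compute a number $\ell(D)$ such that, whenever Max wins one of these games, she can win it within $\ell(D)$ steps. Put
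$$D_0=0,\qquad D_{j+1}=D_j+2\rho+w_{\max}\,\ell(D_j).$$

Among the stable vectors with entries in $\rho\mathbb Z$, if there are any, let $x$ have the largest sum of entries. We claim that $x\ge-D_n$. This leaves finitely many vectors, which we can check by Lemma 13.

Suppose that some entry is below $-D_n$. As there are only $n$ entries, one of the $n$ intervals $[-D_{j+1},-D_j)$ with $j<n$ contains none of them. Let $L=\{z\mid x(z)<-D_{j+1}\}$, which is nonempty. Obtain $x'\le0$ from $x$ by adding $\rho$ on $L$. We show that $x'$ is stable, which contradicts the choice of $x$.

From $z\in L$, Max starts with $\rho$ more than before, and no requirement has risen by more than $\rho$. So she still wins.

Now let $z\notin L$. Let $y$ agree with $x$ outside $L$ and be $-\infty$ on $L$. Max wins $\mathcal E_\sigma(y,z,y(z)-\rho)$, and hence she can win it within $\ell(D_j)$ steps. When the play ends, she holds at least
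$$-D_j-\rho-w_{\max}\,\ell(D_j)=-D_{j+1}+\rho.$$
This exceeds $x'(z')$ for all $z'\in L$. So the same strategy wins $\mathcal E_\sigma(x',z,x'(z)-\rho)$. ∎

**Proposition 17.** *Given an integral game $\mathcal G$ and a rational floor $\beta$, it is decidable whether $\mathcal G$ is positive over $\beta$.*

*Proof.* By the observations after Lemma 8, $\mathcal G$ is positive over $\beta$ if and only if there is a nonempty stepwise set $Z$, closed for Max, such that the credit function of $\mathcal G[Z]$ is finite everywhere for some positive margin. For each of the finitely many $Z$, this is decidable by Lemmas 14, 15, and 16. ∎

### 3.4 Deciding Nonnegativity

In this subsection, slopes and admissibility in $\mathcal G$ refer to the floor $0$.

**Lemma 18.**

1. *If $\mathcal G$ is nonnegative, then $\mathcal G[Z]$ is everywhere nonnegative for some stepwise set $Z$ that is closed for Max.*
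2. *If $\mathcal G$ is everywhere nonnegative, then there are a $0$-admissible selector $\sigma$ and negative numbers $\gamma_j\to0$ such that $\mathrm{cr}_{\gamma_j}(q,k)=s_{\sigma,\gamma_j}(q)k+O(1)$ for each $j$.*
3. *If $\mathcal G$ is everywhere nonnegative, then Max can enforce $\mathrm{MP}\ge0$ from every vertex.*

*Proof.* 1. The sets on which $\mathrm{cr}_\gamma$ is finite are nonempty and stepwise, and they shrink as $\gamma$ increases to $0$. As there are finitely many stepwise sets, they are eventually equal to one set $Z$.

2. Apply Lemma 11 to a sequence of negative margins that tends to $0$. Some selector occurs infinitely often. It is $0$-admissible by Lemma 10.

3. Let $f_j=\mathrm{cr}_{\gamma_j}$ for $j\ge0$. The vectors $s_{\sigma,\gamma_j}$ converge. Hence there are $\eta_j\ge0$ with $\eta_j\to0$ and constants $c_j$ such that $f_j-f_{j-1}\le\eta_j\,\mathrm{lv}+c_j$. Choose times $t_0=0$ and $t_j\ge\max\{1,\,2t_{j-1},\,jc_j\}$. Max follows $f_j$ from time $t_j$ to time $t_{j+1}$.

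Let $\Gamma_t$ be the sum of the margins used in the first $t$ steps. Then $\Gamma_t=o(t)$. For $t_j\le t\le t_{j+1}$, inequality (1) and $f_j\ge0$ give
$$W_t\ \ge\ \Gamma_t-f_0(v_0)-\sum_{i=1}^{j}(f_i-f_{i-1})(v_{t_i}).$$
Since $\mathrm{lv}(v_{t_i})\le\mathrm{lv}(v_0)+t_i$, the $i$-th summand is at most $\eta_i't_i$ for some $\eta'_i\to0$. The $t_i$ grow at least geometrically, so the sum is at most $o(t_j)$. Thus $\mathrm{MP}\ge0$. ∎

If $\mathcal G$ has a $0$-admissible selector, we define
$$r(q)=\min\{s_{\sigma,0}(q)\mid\sigma\text{ is $0$-admissible}\}.$$
We say that $\mathcal G$ *passes the dual test* if $V\neq\emptyset$, there is a $0$-admissible selector, and $\mathcal G^*$ is not positive over $-r$. For integral games, this is decidable by Proposition 17.

**Lemma 19.** *If $\mathcal G$ is everywhere nonnegative, then it passes the dual test.*

*Proof.* Take $\sigma$ and $\gamma_j$ from Lemma 18. Suppose that the credit function $g$ of $\mathcal G^*$, with some margin $\varepsilon>0$ and floor $-r$, is finite at $v_0$. Choose $j$ such that $\gamma_j\ge-\varepsilon/4$ and $s_{\sigma,\gamma_j}\ge r-\varepsilon/4$, and let $f=\mathrm{cr}_{\gamma_j}$. Then $f+g\ge-(\varepsilon/4)\,\mathrm{lv}-O(1)$.

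Let Max follow $f$ and Min follow $g$ from $v_0$. When we add (1) for $\mathcal G$ and (1) for $\mathcal G^*$, the weights cancel, and we obtain
$$(f+g)(v_t)\le(f+g)(v_0)-3\varepsilon t/4.$$
As $\mathrm{lv}(v_t)\le\mathrm{lv}(v_0)+t$, this is impossible for large $t$. ∎

For the converse, we extract a potential for Min from the divergence of Max's credit.

**Lemma 20.** *Let $V\ne\emptyset$, and suppose that $\mathcal G$ has a $0$-admissible selector. Let $\gamma\le0$ be such that $\mathrm{cr}_\gamma$ is infinite everywhere. Then the credit function of $\mathcal G^*$ with margin $-\gamma$ and floor $-r$ is finite somewhere.*

*Proof.* The functions $u_t$ from (2) increase to $\infty$ at every vertex. Let $M_t=\max_{z\in B}u_t(z)$. For every $0$-admissible $\sigma$, we have
$$u_t(q,k)\le M_t+\psi_{\sigma,0}(q,k).$$
For $k=0$, this holds because $\psi_{\sigma,0}\ge0$. For $k\ge1$, it follows by induction on $t$ from Lemma 10, $\gamma\le0$, and $0\le M_t\le M_{t+1}$.

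Hence $g_t=M_t-u_t$ satisfies $g_t(q,k)\ge-r(q)k-c$, for a constant $c\geq0$ independent of $t$. Moreover, $g_t\ge0$ on $B$, with equality at some vertex. Pass to a subsequence along which this vertex is fixed and $g_t$ converges pointwise to some $g:V\to\mathbb R\cup\{\infty\}$.

Fix a vertex $v$. For large $t$, we have $u_t(v)>0$, so that
$$u_t(v)\le u_{t+1}(v)=\operatorname{opt}\,(u_t(v')-w+\gamma).$$
Thus, $g_t(v')\le g_t(v)-w+\gamma$ holds for some edge if $v$ belongs to Min, and for all edges if $v$ belongs to Max. There are finitely many edges at $v$, so this property passes to the limit. Therefore, $g+c$ is a potential of $\mathcal G^*$ with margin $-\gamma$ and floor $-r$. It is finite at a base vertex. ∎

**Proposition 21.** *A game $\mathcal G$ is nonnegative if and only if $\mathcal G[Z]$ passes the dual test for some stepwise set $Z$ that is closed for Max. For integral games, this is decidable.*

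*Proof.* If $\mathcal G$ is nonnegative, apply Lemmas 18 and 19. Conversely, if $\mathcal G[Z]$ passes the dual test, then it is nonnegative by Lemma 20. As $Z$ is closed for Max, $\mathcal G$ is nonnegative as well. ∎

### 3.5 The Threshold Problem

We can now describe the winning regions. The following proposition holds for real weights.

**Proposition 22.** *Among the stepwise sets $Y$ that are closed for Min, there are a largest one $Y^{\le}$ for which $\mathcal G[Y]$ is not positive, and a largest one $Y^{<}$ for which $\mathcal G[Y]$ is not nonnegative. Moreover, there is $\varepsilon>0$ such that:*

1. *Min can enforce $\mathrm{MP}\le0$ from $Y^{\le}$, and Max can enforce $\mathrm{MP}\ge\varepsilon$ from all other vertices.*
2. *Min can enforce $\mathrm{MP}\le-\varepsilon$ from $Y^{<}$, and Max can enforce $\mathrm{MP}\ge0$ from all other vertices.*

*Proof.* Let $Y$ be stepwise and closed for Min. Suppose that $\mathrm{cr}_\gamma$ is infinite everywhere in $\mathcal G[Y]$. Then, after any history that ends in $Y$, Min can stay in $Y$ and force a later time $t$ with $W_t<\gamma t$. If $\mathcal G[Y]$ is not positive, he does so for $\gamma=1,\frac12,\frac13,\dots$ in turn, and enforces $\mathrm{MP}\le0$. If $\mathcal G[Y]$ is not nonnegative, he does so repeatedly for one fixed $\gamma<0$, and enforces $\mathrm{MP}\le\gamma$.

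Let $X_\nu$ be the set of vertices from which Max can enforce $\mathrm{MP}\ge\nu$. Its complement is stepwise by Lemma 7. It is also closed for Min, since $\mathrm{MP}$ does not depend on finite prefixes.

1. There are finitely many stepwise sets, so $X_\nu$ equals one fixed set $X$ for all sufficiently small $\nu>0$. Let $Y=V\setminus X$. Suppose that $\mathrm{cr}_\gamma(v)$ were finite in $\mathcal G[Y]$ for some $\gamma>0$. Then Max could follow this credit function from $v$, and switch to her strategy on $X$ if Min ever leaves $Y$. This would give $v\in X$. So $\mathcal G[Y]$ is not positive. By the first paragraph, every competing set is disjoint from $X$. Hence $Y=Y^\le$.

2. Let $Y=V\setminus X_0$, and suppose that $\mathcal G[Y]$ were nonnegative. By Lemma 18, Max could enforce $\mathrm{MP}\ge0$ from some vertex in $\mathcal G[Y]$. As before, she could then do so in $\mathcal G$, which is a contradiction. Again, every competing set is disjoint from $X_0$. Hence $Y=Y^<$. ∎

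**Theorem 23 (decidability).** *In every one-counter game, both players have optimal strategies from every vertex. Given an integral game, a vertex $v$, and $\nu\in\mathbb Q$, it is decidable whether Max can enforce $\mathrm{MP}\ge\nu$ from $v$, and whether she can enforce $\mathrm{MP}>\nu$. The same holds for the payoff $\limsup_tW_t/t$.*

*Proof.* Subtract $\mathrm{val}(v)$ from all weights and apply Proposition 22. By the definition of the value, $v\in Y^\le$ and $v\notin Y^<$. This yields optimal strategies for both players.

For the decision problems, subtract $\nu$ from all weights and clear denominators. Using Propositions 17 and 21, test each stepwise set that is closed for Min. This computes $Y^\le$ and $Y^<$. Max can enforce $\mathrm{MP}>\nu$ exactly outside $Y^\le$, and $\mathrm{MP}\ge\nu$ exactly outside $Y^<$.

For the upper limit, apply these results to $\mathcal G^*$ and exchange the players. ∎

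## 4 Rationality of Values

Theorem 23 compares a value with any given rational number. To compute values exactly, we show that they are rational. The idea is that a win at an irrational threshold always leaves room to spare. We use the following result on nonexpansive maps.

**Theorem 24 ([19]; see also [14, Chapter 4]).** *Let $\Phi:\mathbb R^n\to\mathbb R^n$ be $1$-Lipschitz for the maximum norm, and let $y$ have a bounded orbit. Then there is $p\ge1$ such that $\Phi^{jp}(y)$ converges as $j\to\infty$.*

**Lemma 25.** *Let $\nu$ be irrational. Suppose that all weights lie in $\mathbb Q-\nu$ and all entries of $\beta$ lie in $\mathbb Q+\mathbb Q_{\ge0}\,\nu$. If $\mathrm{cr}_{0,\beta}$ is finite somewhere, then $\mathcal G$ is positive over $\beta$.*

*Proof.* By Lemma 8 and the observations after it, we may assume that $f=\mathrm{cr}_{0,\beta}$ is finite everywhere. Take $\sigma$ from Lemma 11. Let $s=s_{\sigma,0}$ and $g(q,k)=f(q,k)-s(q)k$, so that $g$ is bounded.

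By their definition, the entries of $s$ lie in $\mathbb Q+\mathbb Q_{\ge0}\,\nu$. Comparing coefficients of $\nu$, we get
$$w(\pi)\ne s(q)\,d(\pi)\qquad\text{for all $q$ and all nonempty paths $\pi$ with $d(\pi)\ge0$.}\tag{6}$$
Likewise, no nonempty path has weight $0$. In particular, (3) is strict for the cycles with $d(C)\ge0$. By continuity, $\sigma$ is robust.

*Step 1: there is $p\geq1$ such that $g(q,k+p)-g(q,k)\to0$ for all $q$.* Write $g_k=g(\cdot,k)$. Let $k$ and $l$ be large, let $D=\|g_k-g_l\|_\infty$, and define, for $j\ge0$,
$$f'(q,k+j)=s(q)(k+j)+g(q,l+j)+D.$$
Then $f'\ge f$ at level $k$. We also have $f'\ge\hat\beta$. If $s(q)=\beta(q)$, this holds because $g(q,\cdot)\ge0$. Otherwise, it holds because $k$ is large.

Let $j\ge1$, and consider a rule that is good for $f$ at $(q,l+j)$. It does not increase $s$, since $l$ is large. If it preserves $s$, then it is good for $f'$ at $(q,k+j)$ by the same inequality. If it decreases $s$, then it is good there because $k$ is large. So Lemma 5 gives $g_{k+1}\le g_{l+1}+D$.

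By symmetry, the map $g_k\mapsto g_{k+1}$ is well defined and $1$-Lipschitz on the vectors $g_k$ with $k$ large. Extend each coordinate to a $1$-Lipschitz function on $\mathbb R^Q$, and apply Theorem 24.

*Step 2: long excursions yield a surplus.* The *slack* of a good edge is $f(v)+w-f(v')\ge0$. We claim that every infinite path of good edges that avoids $B$ has infinite total slack.

If its levels are bounded, the path decomposes into infinitely many simple cycles, taken from a finite set. The slack of a cycle equals its weight, which is nonzero. This proves the claim in that case.

Otherwise, for every large $k$, the path contains a segment from level $k$ to level $k+|Q|p$ that stays between these levels. Erase the loops of this segment. The result has bounded length and visits the levels $k,k+p,\dots,k+|Q|p$ in order. So it contains a path $\pi$ from some $(q,l)$ to $(q,l+ip)$ with $1\le i\le|Q|$. The slack of $\pi$ is
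$$\bigl(w(\pi)-s(q)d(\pi)\bigr)-\bigl(g(q,l+ip)-g(q,l)\bigr).$$
By (6), the first term ranges over a finite set of nonzero numbers. By Step 1, the second term tends to $0$ as $k\to\infty$. The slack is nonnegative, so it is at least a fixed positive constant for large $k$. Summing over disjoint ranges of levels proves the claim.

*Step 3: a stable vector.* Choose $c$ such that $x_0=f-c$ is at most $-1$ on $B$. Let Max follow $f$ from $z\in B$. At time $t$, the amount $x_0(z)-1+W_t$ equals $f(v_t)-c-1$ plus the slack so far. By Step 2, every play either returns to $B$ or reaches a time at which this amount is at least $\psi_{\sigma,0}(v_t)$. Stop each play at the first such event. By König's lemma, only finitely many stopped plays remain.

A stopped play that returns from $z$ to $z'\in B$ with weight $a$ satisfies $x_0(z')\le x_0(z)+a$. The plays for which equality holds form an acyclic graph on $B$, because no closed path has weight $0$. Choose $i:B\to\mathbb N$ that strictly decreases along the edges of this graph.

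For small $\rho>0$, the vector $x=x_0+\rho\,i$ satisfies $x\le0$ and $x-\rho\ge x_0-1$. Moreover, $x(z')\le x(z)-\rho+a$ for each of the finitely many returning plays. So $x$ is $(\sigma,\rho)$-stable, and Lemma 14 applies. ∎

**Theorem 26 (computability of values).** *In an integral one-counter game, all values are rational, and $\mathrm{val}(q,k)$ is ultimately periodic in $k$. A finite table of the entire value function can be computed. The same holds for the payoff $\limsup_tW_t/t$.*

*Proof.* Let $\nu$ be irrational. We first show that every nonnegative game with weights in $\mathbb Z-\nu$ is positive. By Proposition 21, we may assume that the game passes the dual test.

Suppose that $\mathrm{cr}_0$ is infinite everywhere. By Lemma 20, the credit function of the dual game with margin $0$ and floor $-r$ is finite somewhere. The dual weights lie in $\mathbb Q-(-\nu)$, and the entries of $-r$ lie in $\mathbb Q+\mathbb Q_{\ge0}(-\nu)$. By Lemma 25, the dual game is positive over $-r$, which contradicts the dual test. So $\mathrm{cr}_0$ is finite somewhere, and the game is positive by Lemma 25.

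Conversely, every positive game is nonnegative. Hence, after subtracting $\nu$ from the weights of an integral game, Proposition 22 gives $Y^\le=Y^<$. This means that no vertex has value $\nu$.

To compute $\mathrm{val}(v)$, enumerate the rational numbers and compare each of them with $\mathrm{val}(v)$, using Theorem 23. Finally, all sets $\{v\mid\mathrm{val}(v)\ge\nu\}$ with $\nu\in\mathbb R$ are stepwise, by Theorem 23 and Lemma 7. With $m=2^{|Q|}$, this gives $\mathrm{val}(q,k+m!)=\mathrm{val}(q,k)$ for all $k\ge m$. The claim for the upper limit follows by duality. ∎

## 5 Conclusion

Mean-payoff games remain decidable when a finite graph is extended by one counter with zero tests, in contrast to the extension by a stack [8].

Our proof gives no upper bound on the complexity, because the numbers $\ell(D)$ in Lemma 16 are found by search. The problem is PSPACE-hard, since it generalizes reachability games on one-counter graphs [13]. Is it in PSPACE, as one-counter parity games are [18]? A first step would be to bound the denominators of the values.

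It would also be interesting to add a parity condition or a second weight function. Lemma 7 extends to the winning regions of such objectives, but the comparison principle of Lemma 5 relies on the credit being a single number.

## A Proof of Lemma 8

Choose $m,p\ge1$ such that $U_{k+p}=U_k$ for all $k\ge m$. Let $V_0'$ consist of the vertices of $U$ of level below $m$, and let
$$Q'=\{(q,i)\in U\mid m\le i<m+p\}.$$
Identify $((q,i),j)\in Q'\times\mathbb N$ with $(q,i+jp)\in U$. This is a bijection between $V_0'\uplus(Q'\times\mathbb N)$ and $U$.

An edge changes the new level $j$ by at most $1$. For $j\ge1$, both of its endpoints have old level at least $m$. So the edges of $\mathcal G[U]$ that leave $((q,i),j)$ are independent of $j$, up to translation, and we take them as rules. The finitely many edges that leave the new base are listed explicitly. Every vertex has an outgoing edge, because $U$ is closed for one of the players.

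Finally, $\beta(q)(i+jp)=p\beta(q)\,j+O(1)$. So the new floor is $(q,i)\mapsto p\beta(q)$. ∎

## B Proof of Lemma 13

Write $\psi_{\sigma,0}(q,k)=s(q)k+h(q)$. After scaling, the weights, $e$, $s$, $h$, and the finite entries of $x$ are integers. Choose integers $\Lambda$ and $c$ such that $\Lambda\ge s(q)$ and $c\ge h(q)$ for all $q$, and $c\ge\max\{0,e\}$.

We construct a one-counter game in which Min must keep an energy level $E$ nonnegative. It starts in a fresh copy of $z$ with $E=c-e$ and simulates $\mathcal G$. An edge with weight $w$ and level change $d$ changes $E$ by $\Lambda d-w$. After $t$ simulated edges, we thus have
$$E=c+\Lambda\,\mathrm{lv}(v_t)-(e+W_t).$$
After each simulated edge, the game proceeds as follows.

- Suppose that $v_t=(q,k)$ with $k\ge1$. Max may continue the simulation or *claim*. After a claim, the counter is decremented to zero, and each decrement changes $E$ by $s(q)-\Lambda$. Then $E$ changes by $h(q)-c-1$, and the play enters a loop of weight $0$. The final energy is $\psi_{\sigma,0}(v_t)-(e+W_t)-1$.
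- Suppose that $v_t\in B$ and $x(v_t)$ is finite. Then $E$ changes by $x(v_t)-c-1$, and the play enters a loop of weight $0$. The final energy is $x(v_t)-(e+W_t)-1$.
- Suppose that $v_t\in B$ and $x(v_t)=-\infty$. Then the play enters a loop of weight $-1$.

None of the updates in these gadgets is positive. Hence the energy becomes negative in a gadget exactly if the corresponding winning condition of Max in Definition 12 holds. If $E$ becomes negative on a simulated edge, then $e+W_t>c+\Lambda\,\mathrm{lv}(v_t)$, and that condition holds as well.

So Max wins $\mathcal E_\sigma(x,z,e)$ if and only if she can force $E<0$. Reachability games are determined, so this is the case if and only if Min cannot keep $E\ge0$. That is decidable by Theorem 4, with the names of the players exchanged. If Max wins, a bound on the number of steps is found by unfolding the game to increasing depths. ∎
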